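\documentclass{article}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Absolutely continuous spectrum of matrix Schr\"{o}dinger
operators. A proof without trace formulas.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Molchanov and Vainberg: a
half-line Schr\"{o}dinger operator with a matrix potential $v$ has
absolutely continuous spectrum of full multiplicity on $[0,\infty)$ if
$v\in L^{p+1}$ and $v^{(p-1)}\in L^{2}$. The proof rests on one
differential inequality for the Weyl matrix and on Fatou's theorem for
positive harmonic functions.
\end{abstract}

\textbf{1. Introduction.} The purpose of this note is to give an
elementary proof of the generalized $L^{2}$-conjecture for the operator
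\begin{equation*}
H\psi=-\psi''+v(x)\psi,\qquad x\geq 0,\qquad \psi'(0)=0,
\end{equation*}
in $L^{2}(R_{+})$. Here $\psi$ has $n$ components and $v$ is a Hermitian
(for instance, real symmetric) $n\times n$ matrix. Let $\mu(d\lambda)$
be the matrix spectral measure of $H$, and let $\nu(\lambda)$ be the
density of its absolutely continuous (a.c.) component. This component
has multiplicity $n$ and is essentially supported on $[0,\infty)$ if
$\nu(\lambda)$ is positive definite for a.e. $\lambda>0$ and vanishes
for a.e. $\lambda<0$.

Random potentials which just fail to be square integrable can destroy
the a.c. spectrum \cite{dss}, \cite{ku}. Deift and Killip \cite{dk}
proved that scalar $L^{2}$ potentials preserve it. Molchanov, Novitskii
and Vainberg \cite{mnv} used the higher KdV integrals to trade decay for
smoothness. Molchanov and Vainberg \cite{mv} then showed, for every $n$,
that the a.c. component has multiplicity $n$ and essential support
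$[0,\infty)$ whenever
\begin{equation}
J_{p}(v)=\int_{0}^{\infty}\left(\|v^{(p-1)}(x)\|^{2}
+\|v(x)\|^{p+1}\right)dx<\infty \label{jp}
\end{equation}
for some integer $p\geq 0$. For $p=0$ the condition means $v\in L^{1}$.
This is the result proved below. We do not require $v$ or its
derivatives to vanish at the origin.

The proof in \cite{mv} starts from scattering theory for compactly
supported potentials. It needs the high energy expansion of the
transmission determinant, the hierarchy of trace formulas, Lieb--Thirring
and Kolmogorov inequalities, the weak convergence of spectral measures,
and a theorem on the a.c. component of a weak limit. Later work on scalar
operators made this scheme more flexible. Killip \cite{k} localized the
trace formula in energy, and Denisov \cite{d1}, \cite{d2} treated
coefficients with a square summable derivative or difference by
asymptotic methods at complex energies.

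Our argument needs none of the ingredients of \cite{mv} just listed, and
the potential is never truncated. We compare the Weyl matrix $M$, which
solves a Riccati equation, with a matrix $N$ which solves the same
equation up to an $L^{2}$ error. The $x$-derivative of a hyperbolic
distance between $M$ and $N$ is a sum of squares plus a term linear in the
error. The squares bound the linear term, and show that its integral
differs from a harmonic function of the energy by a bounded amount. So
the distance has a positive harmonic majorant. By Fatou's theorem it
stays finite at almost every real energy, which is the assertion to be
proved.

Several of the tools are borrowed. The matrix $N$ is a WKB approximation,
built from the same Riccati series that generates the KdV integrals in
\cite{mnv}, \cite{mv}. Froese, Hasler and Spitzer \cite{fhs} compared
the Weyl function with an approximate orbit in the hyperbolic metric;
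their deterministic criterion asks for a summable error. The formula for
the derivative of $\ln\det\Im M$ is familiar from Kotani theory
\cite{ks}, and Bessonov and Denisov \cite{bd} differentiate an entropy
in $x$ for canonical systems. The closest argument is that of Denisov
\cite{d2}, which also combines a WKB approximation, an $\ell^{2}$ error
and a gain of a factor $\Im z$ from harmonicity, but then passes through
truncations and the semicontinuity of the entropy. The contribution of
this note is the direct construction of the majorant in Theorem
\ref{major}.

Section 2 recalls the standard facts that we use. The matrix $N$ is
constructed in section 3 and the majorant in section 4. The main theorem
is deduced in section 5.

\medskip

\textbf{2. Weyl matrix. Riccati equation.} We write $z=\lambda+i\eta$
and $k=\sqrt{z}$ (the principal branch), and we identify scalars with
multiples of the identity matrix. For a matrix $A$, $\|A\|$ is the
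operator norm and $\Im A=(A-A^{*})/2i$. If $\Im A\geq c>0$, then
\begin{equation}
\|A^{-1}\|\leq 1/c,\qquad |\det A|\geq\det\Im A. \label{alg}
\end{equation}
The first inequality follows from $|(Au,u)|\geq c|u|^{2}$. The second
holds because $(\Im A)^{-1/2}A(\Im A)^{-1/2}$ is a Hermitian matrix plus
$i$.

Throughout the paper,
\begin{equation}
\int_{x}^{x+1}\|v(y)\|dy\rightarrow 0\quad\text{as }x\rightarrow\infty.
\label{dec}
\end{equation}
This is true for every $v\in L^{q}$, $1\leq q<\infty$. Under (\ref{dec}),
$H$ is self-adjoint, and its negative spectrum is discrete by Weyl's
theorem, since $v$ is relatively form compact. Apart from this, we quote
only three classical facts.

(a) \textit{Weyl solution} (see \cite{cg}, \cite{gwz}). For $\eta>0$, the
$L^{2}$ solutions of $-\psi''+v\psi=z\psi$ are the linear combinations
of the columns of an invertible $n\times n$ matrix solution $\Psi(x,z)$.
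The Weyl matrix $M=\Psi'\Psi^{-1}$ is holomorphic in $z$ and satisfies
\begin{equation}
M'+M^{2}=v-z,\qquad \Im M>0. \label{ric}
\end{equation}

(b) \textit{Spectral density} (see \cite{gt}, \cite{gwz}). The limit
$M(0,\lambda+i0)$ exists and is finite for a.e. $\lambda$. The measure
$\mu$ is the one in the Herglotz representation of $-M(0,z)^{-1}$, so
that
\begin{equation}
\pi\nu(\lambda)=\lim_{\eta\downarrow 0}
\Im\left[-M(0,\lambda+i\eta)^{-1}\right]\quad\text{a.e.} \label{dens}
\end{equation}

(c) \textit{Fatou's theorem} (see \cite{g}). A nonnegative harmonic
function in a half-disc has a finite nontangential limit at almost every
point of the diameter. (A conformal map reduces this to the usual
statement for a half-plane.)

The next lemma is also standard; we include its proof.

\begin{lemma}
\label{lim} If $\eta>0$, then $M(x,z)\rightarrow ik$ as
$x\rightarrow\infty$.
\end{lemma}

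\textbf{Proof.} Let $\kappa=\Im k$ and $0<\varepsilon<\kappa/2$. By
(\ref{dec}), there is $x_{0}$ such that
$\int_{x}^{\infty}e^{-2\kappa(y-x)}\|v(y)\|dy\leq\varepsilon/2$ for
$x\geq x_{0}$. Then the map
\begin{equation*}
Q\mapsto\int_{x}^{\infty}e^{2ik(y-x)}\left(Q(y)^{2}-v(y)\right)dy
\end{equation*}
is a contraction of the ball of radius $\varepsilon$ in
$L^{\infty}(x_{0},\infty)$. If $Q$ is its fixed point, then $ik+Q$ solves
the equation in (\ref{ric}). Hence all solutions of $\psi'=(ik+Q)\psi$
satisfy $-\psi''+v\psi=z\psi$. They decay exponentially, because
$\|Q\|<\kappa/2$. By (a), $M=ik+Q$ on $(x_{0},\infty)$, and so
$\|M-ik\|\leq\varepsilon$ there.

\medskip

\textbf{3. Approximate solution of the Riccati equation.} Fix
$\lambda_{0}>0$ and put
\begin{equation*}
D=\{|z-\lambda_{0}|<\lambda_{0}/2\},\qquad
D_{+}=\{|z-\lambda_{0}|<\lambda_{0}/4,\ \eta>0\}.
\end{equation*}
Note that $\Re k\geq\sqrt{\lambda_{0}/2}$ in $D$. Positive constants
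$c,C$ may depend on $v$ and $\lambda_{0}$, but not on $x$ or on the
spectral parameter.

Let $N(x,z)$, $x\geq 0$, $z\in D$, be a matrix function which is locally
absolutely continuous in $x$, and let
\begin{equation}
r=N'+N^{2}-v+z. \label{err}
\end{equation}
We call $N$ an \textit{approximate solution} if $N$ and $r$ are
holomorphic in $z\in D$, $N\rightarrow ik$ as $x\rightarrow\infty$, and
\begin{equation}
\|N\|\leq C,\qquad \Im N\geq c,\qquad
\|r(x,z)\|\leq R(x)\ \text{ with }R\in L^{2}(R_{+}). \label{app}
\end{equation}
If $v\in L^{2}$, then $N=ik$ is an approximate solution, and the reader
interested only in that case may go on to section 4.

\begin{lemma}
\label{wkb} An approximate solution exists in each of the following
cases:

(i) $v\in L^{1}$;

(ii) $v\in L^{q}$ and $v^{(m)}\in L^{2}$ for some $1\leq q<\infty$ and
some integer $m\geq 0$.
\end{lemma}

\textbf{Proof.} For $N=ik+P$ the error is $r=P'+2ikP+P^{2}-v$.

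(i) Take $P=-\int_{x}^{\infty}e^{x-y}v(y)dy$. This matrix is Hermitian,
belongs to $L^{1}\cap L^{\infty}$ and tends to zero. Since $P'=P+v$, we
have $r=(1+2ik)P+P^{2}$, and (\ref{app}) follows.

(ii) Choose a real $\phi\in C_{0}^{\infty}(0,1)$ with $\int\phi\,dt=1$
and $\int t^{l}\phi\,dt=0$ for $0<l<m$, and put
\begin{equation*}
a(x)=\int_{0}^{1}\phi(t)v(x+t)dt.
\end{equation*}
Each derivative $a^{(l)}$, $l\geq 0$, is a convolution of $v$ with a test
function. Hence it lies in $L^{q}\cap L^{\infty}$ and tends to zero. For
$l\geq m$ it is also a convolution of $v^{(m)}$ with a test function, and
so lies in $L^{2}$. Moreover, $a-v\in L^{2}$. This is obvious for $m=0$,
and for $m\geq 1$ Taylor's formula gives
$\|a(x)-v(x)\|\leq C\int_{x}^{x+1}\|v^{(m)}(y)\|dy$.

Starting from $P_{0}=0$, define
\begin{equation*}
\rho_{j}=P_{j}'+2ikP_{j}+P_{j}^{2}-a,\qquad
P_{j+1}=P_{j}-\frac{\rho_{j}}{2ik}.
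\end{equation*}
Then $\rho_{0}=-a$, and substitution gives
\begin{equation}
\rho_{j+1}=-\frac{1}{2ik}
\left(\rho_{j}'+P_{j+1}\rho_{j}+\rho_{j}P_{j}\right). \label{rec}
\end{equation}
By induction, $P_{j}$ and $\rho_{j}$ are finite linear combinations of
products $a^{(l_{1})}\cdots a^{(l_{s})}$, $s\geq 1$, whose coefficients
are polynomials in $1/k$. Each operation in (\ref{rec}) adds a derivative
or a factor, so every product in $\rho_{j}$ has
\begin{equation*}
(1+l_{1})+\dots+(1+l_{s})>j.
\end{equation*}
Fix $j\geq qm$. Then, in every such product, either $l_{i}\geq m$ for
some $i$, or $s\geq q$. In the first case one factor is in $L^{2}$ and
the others are bounded. In the second case all $s$ factors are in
$L^{2s}$. In both cases the product is in $L^{2}$. Thus $\|\rho_{j}\|$
has an $L^{2}$ majorant which does not depend on $z\in D$.

Finally, $P_{j}\rightarrow 0$ as $x\rightarrow\infty$, uniformly in $D$.
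Take $N=ik+\theta(x)P_{j}$, where $\theta$ is smooth,
$0\leq\theta\leq 1$, $\theta=0$ for $x\leq x_{0}$ and $\theta=1$ for
$x\geq x_{0}+1$. If $x_{0}$ is large, then $\Im N\geq c$. For
$x\geq x_{0}+1$ we have $r=\rho_{j}+a-v$, and for $x\leq x_{0}+1$ we have
$\|r\|\leq C+\|a-v\|$. This proves the lemma.

\medskip

\textbf{4. Harmonic majorant.} The following theorem is the heart of the
proof.

\begin{theorem}
\label{major} Suppose that (\ref{dec}) holds and that an approximate
solution exists. Then there is a harmonic function $h\geq 0$ in $D_{+}$
such that
\begin{equation*}
\det\Im M(0,z)\geq e^{-h(z)},\qquad z\in D_{+}.
\end{equation*}
\end{theorem}

\textbf{Proof.} Let $z\in D_{+}$. When no arguments are shown, $M,N,r$
are taken at $(x,z)$. Put $X=\Im M$, $Y=\Im N$ and
\begin{equation*}
E(x,z)=\ln\frac{|\det(M-N^{*})|^{2}}{\det X\,\det Y}.
\end{equation*}
(For $n=1$, $E=2\ln(2\cosh\frac{d}{2})$, where $d$ is the hyperbolic
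distance between $M$ and $N$.) By (\ref{alg}),
$|\det(M-N^{*})|\geq\det(X+Y)$, which is larger than both $\det X$ and
$\det Y$. Also, $M$ and $N$ tend to $ik$ as $x\rightarrow\infty$. Hence
\begin{equation}
E\geq 0,\qquad E\geq\ln\frac{\det Y}{\det X},\qquad
\lim_{x\rightarrow\infty}E(x,z)=n\ln 4. \label{E}
\end{equation}

We introduce a second spectral parameter $w\in D$. Let $N_{w}=N(x,w)$ and
\begin{equation*}
S_{w}=(M-N_{w}^{*})^{-1}-(N-N_{w}^{*})^{-1},\qquad
f(x,z,w)=2\Re\tr\left[S_{w}\,r(x,w)^{*}\right].
\end{equation*}
Both inverses have norm at most $1/c$, by (\ref{alg}) and (\ref{app}).
We write $\sigma=S_{z}$. The choice $w=z$ will appear in the derivative
of $E$, while the choice $w=\bar{z}$ gives a harmonic function of $z$.

\textit{Step 1: the derivative of $E$.} We claim that, for a.e. $x$,
\begin{equation}
E'\geq 4c\eta\|\sigma\|^{2}-f(x,z,z). \label{key}
\end{equation}
For any matrices $A,B$ we have $A^{2}-B^{2}=A(A-B)+(A-B)B$. Therefore, if
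$A-B$ is invertible,
\begin{equation*}
\left(\ln|\det(A-B)|\right)'=\Re\tr\left\{(A-B)^{-1}
\left[(A'+A^{2})-(B'+B^{2})\right]-A-B\right\}.
\end{equation*}
Apply this to the pairs $(M,N^{*})$, $(M,M^{*})$ and $(N,N^{*})$. By
(\ref{ric}) and (\ref{err}), the square bracket equals
$-2i\eta-r^{*}$, $-2i\eta$ and $-2i\eta+r-r^{*}$, respectively. The terms
$-A-B$ cancel in $E'$. Put $W=(M-N^{*})^{-1}$, so that
$\sigma=W-(2iY)^{-1}$. Since $(2iY)^{-1}$ is skew-Hermitian, we obtain
\begin{equation*}
E'=\eta\tr\left(X^{-1}+Y^{-1}+4\Im W\right)-2\Re\tr(\sigma r^{*}).
\end{equation*}
With $\tau=W-(2iX)^{-1}$, multiplying out gives
\begin{align*}
4\tau^{*}X\tau&=X^{-1}+4\Im W+4W^{*}XW,\\
4\sigma^{*}Y\sigma&=Y^{-1}+4\Im W+4W^{*}YW.
\end{align*}
We add these equalities and use $W^{*}(X+Y)W=-\Im W$. The result is
\begin{equation*}
X^{-1}+Y^{-1}+4\Im W=4\tau^{*}X\tau+4\sigma^{*}Y\sigma
\geq 4c\,\sigma^{*}\sigma,
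\end{equation*}
which proves (\ref{key}).

\textit{Step 2: bounds for $f$.} We have
$S_{w}=(M-N_{w}^{*})^{-1}(N-M)(N-N_{w}^{*})^{-1}$. For $w=z$ this says
that $N-M=(M-N^{*})\sigma(N-N^{*})$. Hence
\begin{equation*}
S_{w}=\left[1+(M-N_{w}^{*})^{-1}(N_{w}^{*}-N^{*})\right]
\sigma\,(N-N^{*})(N-N_{w}^{*})^{-1}.
\end{equation*}
All factors other than $\sigma$ are uniformly bounded, and so
\begin{equation}
|f(x,z,w)|\leq C\|\sigma\|R(x),\qquad w\in D. \label{f1}
\end{equation}
As a function of $w$, $f$ is the real part of an antiholomorphic
function, so it is harmonic in $D$. Its gradient therefore obeys the same
bound, with another $C$, in the disc $|w-\lambda_{0}|<\lambda_{0}/4$.
This disc contains $z$ and $\bar{z}$, and thus
\begin{equation}
|f(x,z,z)-f(x,z,\bar{z})|\leq C\eta\|\sigma\|R(x). \label{f2}
\end{equation}

\textit{Step 3: integration.} From (\ref{key}),
\begin{equation}
E(0,z)+4c\eta\int_{0}^{L}\|\sigma\|^{2}dx
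\leq E(L,z)+\int_{0}^{L}f(x,z,z)dx. \label{int}
\end{equation}
By (\ref{f1}), $|f|\leq 2c\eta\|\sigma\|^{2}+CR^{2}/\eta$. We insert this
in (\ref{int}), let $L\rightarrow\infty$ and use (\ref{E}). Since $\eta$
is bounded, this gives
\begin{equation}
\|\sigma\|_{L^{2}(R_{+})}\leq C/\eta. \label{l2}
\end{equation}

Now define
\begin{equation*}
g(z)=\int_{0}^{\infty}f(x,z,\bar{z})dx.
\end{equation*}
The matrices $M(x,z)$, $N(x,z)$, $N(x,\bar{z})^{*}$ and
$r(x,\bar{z})^{*}$ are holomorphic in $z\in D_{+}$. So the integrand is
harmonic in $z$, and it is bounded by $CR(x)$. By (\ref{f1}) and
(\ref{l2}), the integral over $(L,\infty)$ is at most
$C\eta^{-1}\|R\|_{L^{2}(L,\infty)}$ in absolute value. Hence the integral
converges locally uniformly, and $g$ is harmonic in $D_{+}$.

Let $L\rightarrow\infty$ in (\ref{int}) once more. The factor $\eta$ in
(\ref{f2}) cancels the factor $1/\eta$ in (\ref{l2}):
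\begin{equation*}
0\leq E(0,z)\leq n\ln 4+g(z)+C\eta\|\sigma\|_{L^{2}}\|R\|_{L^{2}}
\leq g(z)+C_{1},
\end{equation*}
where $C_{1}$ does not depend on $z$. By (\ref{E}) and (\ref{app}),
$\det X\geq c^{n}e^{-E}$. So $h=g+C_{1}+n|\ln c|$ has the required
properties, and the theorem is proved.

\medskip

\textbf{5. Absolutely continuous spectrum.} We can now state and prove
the theorem of Molchanov and Vainberg.

\begin{theorem}
\label{main} If $J_{p}(v)<\infty$ for some integer $p\geq 0$, then the
a.c. component of the spectral measure of $H$ has multiplicity $n$ and is
essentially supported on $[0,\infty)$.
\end{theorem}

\textbf{Proof.} Condition (\ref{dec}) holds, so $\nu=0$ a.e. on the
negative semiaxis. Let $\lambda_{0}>0$. An approximate solution exists by
Lemma \ref{wkb}: use (i) if $p=0$, and (ii) with $q=p+1$, $m=p-1$ if
$p\geq 1$. Let $h$ be the function from Theorem \ref{major}. By (b) and
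(c), the limits $M_{0}=M(0,\lambda+i0)$ and $h(\lambda+i0)$ exist and
are finite for a.e. $\lambda$ with $|\lambda-\lambda_{0}|<\lambda_{0}/4$.
For such $\lambda$,
\begin{equation*}
\Im M_{0}\geq 0,\qquad \det\Im M_{0}\geq e^{-h(\lambda+i0)}>0.
\end{equation*}
Hence $\Im M_{0}$ is positive definite, $M_{0}$ is invertible, and
(\ref{dens}) gives
\begin{equation*}
\pi\nu(\lambda)=(M_{0}^{-1})^{*}(\Im M_{0})M_{0}^{-1}>0.
\end{equation*}
Countably many of the intervals $|\lambda-\lambda_{0}|<\lambda_{0}/4$
cover $(0,\infty)$, which finishes the proof.

\textbf{Remark.} The relation between the two exponents in (\ref{jp})
was never used. The same proof applies whenever $v\in L^{q}$ and
$v^{(m)}\in L^{2}$, with any $1\leq q<\infty$ and any integer $m\geq 0$.

\end{document}
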